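\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bandwidth Limit of Phonon Squeezing by Second Order Raman Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far second order Raman scattering can reduce the displacement fluctuations of a continuum of phonon modes when the peak pump intensity is fixed and the pump shape and duration are free. The squeezing of a band saturates even without damping. We derive a bound valid at every pump strength, and construct pulse trains that attain it in the narrow-band limit. For a flat band of width $W$, the smallest variance is then $W/B$ times its equilibrium value. The bandwidth $B$ is obtained exactly, and for a weak pump it is twice the peak light shift. For a band that extends to zero frequency and a strong hardening pump, the optimal variance falls as the $-3/2$ power of the intensity. We also find the optimal weak pump for a band of any width.
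\end{abstract}
\maketitle

{\it Introduction}.---Second order Raman scattering (SORS) drives phonon pairs $\pm{\bf q}$ into two-mode squeezed states \cite{HuNori}. The resulting oscillations of the displacement variance have been seen optically \cite{Garrett} and with x rays \cite{Johnson,Trigo}, and have been controlled with pairs of pulses \cite{Misochko,Henighan}. Hu and Nori \cite{HuNori} found that continuous wave (CW) pumping squeezes the resonant pairs exponentially in time, until phonon decay or pump depletion intervenes. They also optimized the width of one Gaussian pulse of fixed height, in the first Magnus approximation. For a single oscillator, repeated frequency jumps \cite{Janszky} and optimal control \cite{Galve} give better protocols, again with unlimited squeezing.

A macroscopic observable, however, sums over a continuum of frequencies at one instant. Frequency spread has been studied numerically for squeezed spin ensembles \cite{Andersen}. There are also bounds \cite{Visser} and sum rules \cite{Ageeva} for pair production by a modulated oscillator, but they involve time integrals of the modulation, which grow with the pump duration. We know of no earlier result that gives the best squeezing of a band over all pumps of a given height. That problem is the subject of this paper.

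For a classical undepleted pump, averaged over the optical cycle, the SORS Hamiltonian is \cite{HuNori,Garrett,Henighan}
\begin{equation}
{\cal H}=\frac12\sum_{\bf q}\left\{P_{\bf q}P_{-\bf q}+[\omega_{\bf q}^2+gI(t)]\,Q_{\bf q}Q_{-\bf q}\right\}.
\label{eq:H}
\end{equation}
The intensity satisfies $0\le I\le I_0$ and has a finite but arbitrary duration. A sinusoidal beat gives the CW case, and a short pulse gives the impulsive case. We take the coupling $g$ to be uniform over the band, and relax this later. Let $v=|g|I_0$. Then $gI$ lies in $[u_-,u_+]$, which is $[0,v]$ for a hardening pump ($g>0$) and $[-v,0]$ for a softening pump ($g<0$). The crystal is initially in its vacuum or in a thermal state, and is probed at $t=0$.

{\it Squeezing Spectrum of an Arbitrary SORS}.---Let $s=-t$ run backward from the probe, and let $u(s)=gI(-s)$ vanish for $s>L$. With $E=\omega^2$, define $y_E(s)$ by
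\begin{equation}
y''+[E+u(s)]\,y=0,\qquad y(0)=0,\quad y'(0)=1 .
\label{eq:y}
\end{equation}
The Wronskian of $y_E(-t)$ with the Heisenberg operator $Q_{\bf q}(t)$ is constant, so $Q_{\bf q}(0)=y_E'(L)Q_{\bf q}(-L)+y_E(L)\dot Q_{\bf q}(-L)$. The ratio of $\langle Q_{\bf q}Q_{-\bf q}\rangle$ to its equilibrium value is therefore
\begin{equation}
S(\omega)=y_E'(L)^2+\omega^2y_E(L)^2 .
\label{eq:S}
\end{equation}
A mode with thermal occupation $\bar n$ is below its zero-point noise when $(2\bar n+1)S<1$.

Equation (\ref{eq:y}) is the eigenvalue equation of $H=-d^2/ds^2-u$ on $s>0$, with a Dirichlet condition at $s=0$, and $S$ is the squared modulus of its Jost function. We use the standard expansion theorem \cite{Chadan,Teschl}. The map $h\mapsto\hat h(E)=\int h\,y_E\,ds$ is unitary from $L^2(ds)$ onto $L^2(d\rho)$ and diagonalizes $H$, where the spectral measure $\rho$ is given at positive energies by
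\begin{equation}
d\rho=\frac{\sqrt E\,dE}{\pi S}=\frac2\pi\,\frac{\omega^2d\omega}{S(\omega)} .
\label{eq:rho}
\end{equation}
To squeeze a band $[\omega_1,\omega_2]$, one must therefore give it a large spectral weight $\rho_b=\rho([\omega_1^2,\omega_2^2])$. General bounds on such weights are known \cite{Gesztesy}. Here we need the exact constant.

{\it Limit on Squeezing via Bounded SORS}.---Let us first obtain a simple bound, in the manner of the Chebyshev--Markov inequalities. Set $\Lambda^2=\omega_2^2+u_+$. Let $h=\sin(\Lambda s)/\Lambda$ on $[0,\pi/\Lambda]$, and $h=0$ elsewhere. For $E\le\omega_2^2$, Sturm comparison gives $y_E\ge h$ on this interval, so $\hat h(E)\ge\|h\|^2=\pi/2\Lambda^3$. Unitarity implies $\rho((0,\omega_2^2])\,\|h\|^4\le\|h\|^2$, that is,
\begin{equation}
\int_0^{\omega_2}\frac{\omega^2d\omega}{S(\omega)}\le(\omega_2^2+u_+)^{3/2}.
\label{eq:simple}
\end{equation}
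The duration $L$ does not appear. For a softening pump the intensity does not appear either.

We now derive the sharp bound. Let the band lie in $|E-E_0|\le\beta$. We allow $E_0=\omega_0^2>0$, and also $E_0=0$ if the pump is hardening. Define $\Omega_\pm^2=E_0+u_\pm$, so that $\Omega_+>0$ while $\Omega_-^2$ may have either sign, and let
\begin{equation}
G_\pm(X)=\int_0^X\frac{t^2\,dt}{1+\Omega_\pm^2t^2}.
\end{equation}
The difference $G_--G_+$ increases strictly from $0$ to $\infty$; if $\Omega_-^2<0$, it does so on $X<1/|\Omega_-|$. Hence
\begin{equation}
2J=G_-(x)=G_+(x)+\pi/\Omega_+^3
\label{eq:J}
\end{equation}
determines unique positive numbers $x$ and $J$.

We construct a Bellman function $U(y,p)$ on the phase plane. It is even under $(y,p)\to(-y,-p)$, so it suffices to take $y\ge0$. Write $X=y/|p|$. Call the region $p<0$, $X<x$ the soft sector, and its complement the stiff sector. In the stiff sector, with $\theta=\arg(p+i\Omega_+y)$, let
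\begin{equation}
U=(p^2+\Omega_+^2y^2)\Big(J-\frac{\theta}{2\Omega_+^3}\Big)+\frac{yp}{2\Omega_+^2}.
\end{equation}
In the soft sector, let
\begin{equation}
U=(p^2+\Omega_-^2y^2)\Big(J+\int_0^X\frac{t^2\,dt}{(1+\Omega_-^2t^2)^2}\Big).
\end{equation}
Direct differentiation gives
\begin{equation}
pU_y-\Omega_\pm^2\,yU_p=-y^2,
\label{eq:HJB}
\end{equation}
with the upper sign in the stiff sector. Using Eq.~(\ref{eq:J}), it also gives
\begin{equation}
U_p=\begin{cases}
p\,[2J+G_+(X)], & p>0,\\
|p|\,[G_+(X)-G_+(x)], & p<0,\ X>x,\\
|p|\,[G_-(X)-G_-(x)], & p<0,\ X<x.
\end{cases}
\label{eq:Up}
\end{equation}
On the ray between the sectors, $U_p=0$ from both sides. Then $U_y$ matches by Eq.~(\ref{eq:HJB}), and $U$ matches because $2U=yU_y+pU_p$. At $y=0$ both forms give $U=Jp^2$ and $U_y=0$. Thus $U$ is continuously differentiable. Equation (\ref{eq:Up}) shows that $yU_p\ge0$ in the stiff sector, that $yU_p\le0$ in the soft sector, and that
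\begin{equation}
|U_p|\le2J|p|+|y|/\Omega_+^2 .
\label{eq:Upbound}
\end{equation}

Consider the wave packet $\varphi(s)=\int_{\rm band}y_E(s)\,d\rho(E)$. It lies in the domain of $H$, and it satisfies $\varphi(0)=0$ and $\varphi'(0)=\|\varphi\|^2=\rho_b$. The residual $r=\varphi''+(E_0+u)\varphi=-(H-E_0)\varphi$ obeys $\|r\|\le\beta\sqrt{\rho_b}$. Integration by parts gives
\[
\|\varphi'\|^2=\int[(E_0+u)\varphi^2-r\varphi]\,ds\le(\Omega_+^2+\beta)\rho_b .
\]
Along the curve $(\varphi,\varphi')$, Eq.~(\ref{eq:HJB}) and the sign of $yU_p$ yield
\[
\frac{dU}{ds}=-\varphi^2+(u_\pm-u)\varphi U_p+rU_p\ge-\varphi^2+rU_p .
\]
Since $\varphi$ and $\varphi'$ vanish at infinity, integrating over $s>0$ gives
\begin{equation}
J\rho_b^2\le\|\varphi\|^2+\|r\|\left(2J\|\varphi'\|+\|\varphi\|/\Omega_+^2\right).
\label{eq:key}
\end{equation}
We conclude that every pump, of any shape and duration, satisfies
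\begin{equation}
\frac2\pi\int_{\omega_1}^{\omega_2}\frac{\omega^2d\omega}{S(\omega)}\le\frac{1+\Delta}{J},
\label{eq:main}
\end{equation}
where $\Delta=\beta\,[\,2J(\Omega_+^2+\beta)^{1/2}+\Omega_+^{-2}\,]$. No rotating wave or weak field approximation has been made.

{\it Squeezed Phonons via Pulse-Train SORS}.---We next show that Eq.~(\ref{eq:main}) is the only restriction as $\beta\to0$. The weight $1/J$ can be distributed over the band in any prescribed way. The construction is a time-domain version of coupled-resonator filter synthesis \cite{Wong,Liu}, and it uses only the intensities $0$ and $I_0$. Write $E=E_0+\beta\xi$. The limits below are taken at fixed $E_0$ and $v$, and are uniform for bounded $\xi$.

A pump segment acts on $Y=(y,y')^T$ through a matrix in $SL(2,\mathbb R)$. At $E_0$, every such matrix can be realized, in a time that is bounded on compact sets of matrices. To see this, use the coordinates $(\Omega_+y,y')$. The level $u_+$ generates all rotations $R_\alpha$, and a short segment at $u_-$ has some norm $\mu>1$. By the singular value decomposition we can thus realize $D={\rm diag}(\mu,1/\mu)$. The norm of $DR_\alpha D$ takes all values in $[1,\mu^2]$, so we can realize every matrix of norm at most $\mu^2$. A matrix of norm at most $\mu^{2j}$ is a product of $j$ of these. We call a segment of bounded length a connector. Its matrix at $E$ differs from that at $E_0$ by $O(\beta)$.

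Longer segments are treated by variation of constants. Let $T(s)$ be a fundamental matrix at $E_0$, with unit determinant and first row $(t_1,t_2)$. Writing $Y=Tz$, we have
\begin{equation}
z'=\beta\xi\begin{pmatrix}t_1t_2&t_2^2\\-t_1^2&-t_1t_2\end{pmatrix}z .
\label{eq:z}
\end{equation}

The first stage of the train repeats a cell of length $\tau=\tau_++\tau_-$. In this cell $u=u_+$ for a time $\tau_+$ and then $u=u_-$ for a time $\tau_-$, where
\begin{equation}
\tau_+=\frac{\pi-\arctan\Omega_+x}{\Omega_+},\qquad
\tau_-=\int_0^x\frac{dt}{1+\Omega_-^2t^2}.
\label{eq:cell}
\end{equation}
These are the times that $y_{E_0}$ spends in the two sectors. The cell therefore maps $(0,1)^T$ to $-\lambda(0,1)^T$, with $\lambda^2=(1+\Omega_-^2x^2)/(1+\Omega_+^2x^2)<1$. Along this solution $dU/ds=-y^2$, so $\int_0^\infty y_{E_0}^2\,ds=J$ under indefinite repetition.

Take the columns of $T$ to be the growing and decaying Floquet solutions. Then $t_2=y_{E_0}=O(\lambda^{s/\tau})$, $t_1=O(\lambda^{-s/\tau})$, and $z(0)=(0,1)^T$. Use $n$ cells, with $\lambda^{2n}$ within a fixed factor of $\beta$. In the variables $(z_1/\beta,z_2)$, the coefficients in Eq.~(\ref{eq:z}) are $\xi$ times $t_2^2$, $\pm\beta t_1t_2$ and $-\beta^2t_1^2$. The integral of $t_2^2$ tends to $J$, and the integrals of the moduli of the others are $O(\beta|\ln\beta|)$. Gronwall's inequality gives $z_1/\beta\to J\xi$ and $z_2\to1$. Since
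\[
Y(n\tau)=(-1)^n\,T(0)\,(\lambda^{-n}z_1,\lambda^nz_2)^T,
\]
one connector brings $Y$ to
\begin{equation}
Y=\beta^{1/2}\left[(J\xi,1)^T+o(1)\right].
\label{eq:first}
\end{equation}

Each further stage is an echo. It consists of $n$ connectors realizing ${\rm diag}(2,1/2)$, followed by $n$ realizing ${\rm diag}(1/2,2)$, with $4^{-n}$ within a fixed factor of $\beta$. Take $T=1$ at its start, so that $T=1$ again at its end. In between, $T$ is a bounded matrix times ${\rm diag}(2^j,2^{-j})$, with $j$ rising to $n$ and returning to $0$. Thus $c=\beta\int t_1^2\,ds$ is bounded above and away from zero, while $\beta\int(t_2^2+|t_1t_2|)\,ds\to0$. By Eq.~(\ref{eq:z}), the echo acts as
$\left(\begin{smallmatrix}1&0\\-c\xi&1\end{smallmatrix}\right)+o(1)$.
Conjugation by diagonal connectors changes $c$ into any chosen $a>0$. One more connector, $\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$, turns the result into
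$\left(\begin{smallmatrix}a\xi+b&-1\\1&0\end{smallmatrix}\right)+o(1)$.

After the first stage, a triangular connector and $N-1$ echoes, we thus have $\beta^{-1/2}Y\to(F_N,F_{N-1})^T$. Here the $F_j(\xi)$ are any polynomials of the form
\begin{eqnarray}
&&F_0={\rm const}>0,\qquad F_1=a_1\xi+b_1,\nonumber\\
&&F_{j}=(a_{j}\xi+b_{j})F_{j-1}-F_{j-2},\qquad a_j>0,
\label{eq:rec}
\end{eqnarray}
subject to the single constraint $a_1F_0=J$.

For $E_0>0$, we end the train with the connector ${\rm diag}(\omega_0^{-1/2},\omega_0^{1/2})$. Equation (\ref{eq:S}) then gives
\begin{equation}
S/(\beta\omega_0)\to R(\xi)=F_N^2+F_{N-1}^2 .
\label{eq:R1}
\end{equation}
For $E_0=0$, we end with the connector $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and then ${\rm diag}(\beta^{-1/4},\beta^{1/4})$. The latter is built from one diagonal connector and copies of ${\rm diag}(2,1/2)$. It has $\beta\int(t_1^2+t_2^2)\,ds=O(\beta^{1/2})$, so it changes $z$ by a relative amount $o(1)$. In this case
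\begin{equation}
S/\beta^{3/2}\to R(\xi)=F_N^2+\xi F_{N-1}^2 .
\label{eq:R2}
\end{equation}
Either train has duration $O(N|\ln\beta|)$.

It remains to identify the possible $R$. Let $\sigma(\xi)=1$ on the real line when $E_0>0$, and $\sigma(\xi)=\sqrt\xi$ on $\xi\ge0$ when $E_0=0$. Let $R$ be any polynomial of degree $2N\ge2$ that is positive on this domain and satisfies
\begin{equation}
\int\frac{\sigma\,d\xi}{R}=\frac\pi J .
\label{eq:norm}
\end{equation}
For $E_0>0$, factor $R=|\Pi(\xi)|^2$, where $\Pi$ has a positive leading coefficient and all its zeros in the lower half plane. Write $\Pi=F_N+iF_{N-1}$ with real polynomials $F_N$ and $F_{N-1}$. For $E_0=0$, factor $R(k^2)=|\Pi(k)|^2$ in the same way. The zeros are then symmetric about the imaginary axis, so $\Pi=F_N(k^2)+ikF_{N-1}(k^2)$.

By the Hermite--Biehler theorem \cite{Levin}, the real and imaginary parts of such a $\Pi$ have real, simple, interlacing zeros. In both cases it follows that $F_N$ and $F_{N-1}$ interlace, with degrees $N$ and $N-1$ and positive leading coefficients. Division gives $F_N=(a_N\xi+b_N)F_{N-1}-F_{N-2}$ with $a_N>0$. At the zeros of $F_{N-1}$, the remainder $F_{N-2}=-F_N$ alternates in sign and is positive at the largest one. Hence $F_{N-1}$ and $F_{N-2}$ have the same properties, and continuing gives Eq.~(\ref{eq:rec}).

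To check the constraint, let $\tilde F_j$ solve the same recurrence with $\tilde F_0=0$ and $\tilde F_1=1/F_0$. Then $\tilde F_NF_{N-1}-\tilde F_{N-1}F_N=1$. Form $\tilde\Pi$ from the $\tilde F_j$ as $\Pi$ is formed from the $F_j$. The ratio $\tilde\Pi/\Pi$ is analytic in the upper half plane and behaves as $1/(a_1F_0\xi)$ at infinity. On the real axis its imaginary part is $-1/R$ for $E_0>0$, and $-k/R$ for $E_0=0$. Integrate $\tilde\Pi/\Pi$ over $\xi$ in the first case and $k\tilde\Pi/\Pi$ over $k$ in the second, closing the contour above. The result is $\int\sigma\,d\xi/R=\pi/(a_1F_0)$, so Eq.~(\ref{eq:norm}) gives $a_1F_0=J$. Every such $R$ is therefore realized.

Finally, let $R_*$ be any positive continuous profile on the scaled band, which is $[-1,1]$ or $[0,1]$, with $\int_{\rm band}\sigma\,d\xi/R_*=\pi/J$. Extend it by constants. Choose a polynomial $f$ such that $f^2$ is within $\delta$ of $R_*$ for $|\xi|\le1+\delta$, and put
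\[
R=C\{f^2+[\xi/(1+\delta)]^{2N}\},
\]
with $C$ fixed by Eq.~(\ref{eq:norm}). Let $N\to\infty$ and then $\delta\to0$. The weight outside the band vanishes, $C\to1$, and $R\to R_*$ uniformly on the band. Thus every positive continuous spectrum that saturates the limiting form of Eq.~(\ref{eq:main}) can be approached.

{\it Consequences for Macroscopic Observables}.---The variance of the first order dielectric response and the mean square atomic displacement are sums of $\langle Q_{\bf q}Q_{-\bf q}\rangle$ with positive weights. The same holds for the second order response $\langle\delta\epsilon_2\rangle$ of Ref.~\cite{HuNori}, up to an overall sign, when its coefficients have one sign on the band. Relative to equilibrium, the contribution of the band to each of them is
\begin{equation}
\bar S=\int w(\omega)S(\omega)\,d\omega,\qquad w\ge0,\quad\int w\,d\omega=1 .
\end{equation}
The line shape $w$ includes the density of states and the thermal factors.

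The Cauchy--Schwarz inequality gives $(\int\omega\sqrt w\,d\omega)^2\le\bar S\int\omega^2d\omega/S$. With Eq.~(\ref{eq:main}),
\begin{equation}
\bar S\ge\frac{2J}{\pi(1+\Delta)}\Big(\int\omega\sqrt{w}\,d\omega\Big)^2 .
\label{eq:macro}
\end{equation}
Now shrink the band at fixed shape, $w\,d\omega=\hat w(\xi)\,d\xi$. Equality in the Cauchy--Schwarz step requires $R_*\propto(\sigma/\hat w)^{1/2}$. To make this profile admissible, add $\delta$ to $\sigma$ and to $\hat w$, approximate $\hat w+\delta$ in $L^1$ by a continuous function not smaller than $\delta$, and let $\delta\to0$. The pulse trains above then show that the infimum over all pumps is
\begin{equation}
\bar S_{\rm opt}=\frac{2J}{\pi}\Big(\int\omega\sqrt w\,d\omega\Big)^2[1+o(1)],\qquad\beta\to0 .
\label{eq:opt}
\end{equation}
This is our main result. Likewise, a constant $R_*$ shows that the optimum of $\max_\omega S$ is asymptotic to $(2J/\pi)\int_{\rm band}\omega^2d\omega$.

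For a narrow band around $\omega_0>0$, Eq.~(\ref{eq:opt}) reads
\begin{equation}
\bar S_{\rm opt}\simeq\frac1B\Big(\int\sqrt w\,d\omega\Big)^2,\qquad B=\frac{\pi}{2J\omega_0^2}.
\end{equation}
A flat band of width $W$ has $\bar S_{\rm opt}\simeq W/B$. A few stages already come close to this value. The Butterworth profile $R=J(1+\xi^{2N})/[N\sin(\pi/2N)]$ obeys Eq.~(\ref{eq:norm}). Its band average exceeds the optimum by factors of $2.09$, $1.33$ and $1.20$ for $N=1$, $2$ and $3$.

For $v\ll\omega_0^2$, we may use $G_\pm(x)\simeq x/\Omega_\pm^2-\pi/2\Omega_\pm^3$ in Eq.~(\ref{eq:J}). This gives $x\simeq\pi\omega_0/v$ and
\begin{equation}
B\simeq v/\omega_0=2\,\delta\omega ,
\end{equation}
where $\delta\omega$ is the peak light shift of the phonon frequency.

For strong pumps the sign of $g$ matters. A softening pump has $2J>\pi/\omega_0^3$, and $x\to0$ as $v\to\infty$. Hence $B$ stays below $\omega_0$ and tends to it. No softening pump, however intense, can squeeze a narrow flat band below its fractional width.

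A strong hardening pump acting on a band $0<\omega<\omega_2$ corresponds to $E_0=0$ and $\beta=\omega_2^2\ll v$. Equation (\ref{eq:J}) gives $2J=x_0^3/3v^{3/2}$, where $x_0\approx2.349$ solves $x_0^3/3=\pi+x_0-\arctan x_0$. The best uniform squeezing is then
\begin{equation}
\inf\,\max_{\omega<\omega_2}S\simeq\frac{x_0^3}{9\pi}\Big(\frac{\omega_2^2}{v}\Big)^{3/2}\approx0.459\,\Big(\frac{\omega_2^2}{v}\Big)^{3/2}.
\end{equation}
A frequency jump held for a quarter period gives only $\omega_2^2/v$, so the optimal train improves the exponent.

{\it Squeezed Phonons via a Weak SORS}.---Let us also consider the opposite order of limits, with the band fixed and $v\to0$. Assume that $w$ is three times continuously differentiable and has compact support in $\omega>0$. Equation (\ref{eq:y}) gives $(y'^2+\omega^2y^2)'=-2uyy'$. At fixed $L$, therefore,
\begin{equation}
\bar S=1-\int uK\,ds+O(v^2),\quad K(s)=\int w\,\frac{\sin2\omega s}{\omega}\,d\omega .
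\label{eq:first-order}
\end{equation}
The error here depends on $L$. This expansion alone does not exclude better pumps whose duration grows as $v\to0$.

The average of $1/S$, however, has an expansion that is uniform in $L$. For nonreal $z$, let $\psi$ be the decaying solution of $-\psi''-u\psi=z\psi$ with $\psi(0)=1$. Let $m(z)=\psi'(0)$ be the Weyl function. Their free values are $\psi_0=e^{i\sqrt z\,s}$ and $m_0=i\sqrt z$, with ${\rm Im}\sqrt z>0$. Green's identity gives $m-m_0=\int u\psi_0\psi\,ds$, and we also have $\psi=\psi_0+(H-z)^{-1}u\psi_0$. Hence
\[
\Big|m-m_0-\int u\psi_0^2\,ds\Big|\le\frac{v^2\|\psi_0\|^2}{|{\rm Im}\,z|}\le\frac{v^2|z|^{1/2}}{|{\rm Im}\,z|^2}.
\]
Put $f(E)=\pi w(\sqrt E)/2E$. It has a compactly supported extension $\tilde f(z)$ with $\bar\partial\tilde f=O(|{\rm Im}\,z|^2)$. The Helffer--Sj\"ostrand formula \cite{Davies} gives $\int f\,d\rho=\pi^{-1}\int m\,\bar\partial\tilde f\,d^2z$. Inserting the expansion of $m$, we find
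\[
\int\frac wS\,d\omega=1+\int uK\,ds+O(v^2),
\]
where the error constant depends only on $w$.

Since $S\ge2-1/S$, the expression $1-\int uK\,ds-O(v^2)$ is a lower bound on $\bar S$ for all pumps. It is smallest when the light is fully on wherever $gK(s)>0$ and off elsewhere. The kernel decays as $s^{-3}$. Truncating this pump at a large fixed $L$ and using Eq.~(\ref{eq:first-order}), we obtain
\begin{equation}
\bar S_{\rm opt}=1-v\int_0^\infty\max\{0,\,{\rm sgn}(g)K(s)\}\,ds+o(v).
\label{eq:weak}
\end{equation}
For a line of width $W\ll\omega_0$, $K$ oscillates with amplitude of order $1/\omega_0$ for a time of order $1/W$. The reduction in Eq.~(\ref{eq:weak}) is then of order $v/\omega_0W$.

For comparison, a Gaussian pulse of standard deviation $\tau_p$, probed after it has passed, gives a reduction of at most $(v/\omega_0)\sqrt{2\pi}\,\tau_pe^{-2\omega_0^2\tau_p^2}\le0.77\,v/\omega_0^2$. The maximum occurs when the $1/e$ full width is the phonon period divided by $4.4$, which is the optimum of Ref.~\cite{HuNori}. At the same peak intensity, the optimal train is better by a factor of order $\omega_0/W$.

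{\it Damping and Nonuniform Coupling}.---Suppose that the modes relax to their initial thermal state through the usual Lindblad equation, with a common energy decay rate $\gamma$. This adds a term $-\gamma(V-V_{\rm eq})$ to the equation for the covariance matrix $V$. Its solution gives $S=\int_0^\infty\gamma e^{-\gamma s}S_s\,ds$, where $S_s$ is the undamped result for the pump truncated at $s$. Each truncated pump is admissible, so Eq.~(\ref{eq:macro}) remains true. For our trains at $E_0>0$, the geometric bounds on $T$ give $\int_0^LS_s\,ds=O(1)$. Damping then changes $S$ by $O(\gamma)$, and Eq.~(\ref{eq:opt}) persists if $\gamma/W\to0$.

Now let the coupling vary with frequency on a band away from zero. Suppose that $dg/dE=\int e^{i\kappa E}d\nu(\kappa)$, with $\eta=I_0\int|d\nu|<1$. Define $u$, $u_\pm$ and $J$ with $g(E_0)$, compute $y_E$ and $S$ with $g(E)$, and define $\rho$ on the band by Eq.~(\ref{eq:rho}). The Wronskian identity and the sinusoidal form of $y_E$ for $s>L$ give
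\[
\int_0^\infty\!\big(1+I\,g[E,E']\big)y_Ey_{E'}\,ds=\frac{\pi S}{\sqrt E}\,\delta(E-E').
\]
As in the theory of double operator integrals \cite{Birman}, we factor the divided difference:
\[
g[E,E']=\int d\nu(\kappa)\int_0^1d\alpha\;e^{i\alpha\kappa E}e^{i(1-\alpha)\kappa E'} .
\]
Let $\varphi_a=\int a\,y_E\,d\rho$, and let $M$ be the least constant such that $\|\varphi_a\|^2\le M\int|a|^2d\rho$. It is finite because $y_E$ is bounded on $[0,L]$ and sinusoidal beyond. Multiplying $a$ by a phase preserves its norm, so the two identities imply $M\le1+\eta M$.

For $\varphi=\varphi_1$, the residual is $r=-\varphi_{E-E_0}-I\varphi_{g-g(E_0)}$. Thus $\|\varphi\|^2\le M\rho_b$ and $\|r\|\le(1+\eta)\beta\sqrt{M\rho_b}$, while $\varphi'(0)=\rho_b$ as before. Equation (\ref{eq:key}) now yields Eqs.~(\ref{eq:main}) and (\ref{eq:macro}), with $J$ replaced by $(1-\eta)J$ and with $\beta$ replaced by $(1+\eta)\beta$ in $\Delta$. For example, a uniform fractional softening \cite{Johnson} has $g\propto\omega^2$ and $\eta=v/\omega_0^2$, which is negligible for a weak pump.

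{\it Saturation Mechanism}.---Why does a band saturate when a single mode does not? One mode is squeezed exponentially when $y_E$ decays exponentially, as a bound state does. The spectral weight of that state is $1/\int y_E^2\,ds$. A pump of bounded height cannot confine it beyond $\int y_E^2\,ds=J$. A longer CW pump therefore only concentrates a limited weight into a narrower line, while the neighboring modes rotate their amplified quadrature into the displacement.

In the optimal train, the cells of Eq.~(\ref{eq:cell}) arrive last in laboratory time and supply the largest possible weight. The echoes arrive earlier and spread that weight over the band. Related two-level structures maximize the lifetimes of optical cavities \cite{Osting,Karabash}, and bandwidth limits are known for the optical density of states \cite{Chao}. Our limit concerns the displacement at a common probe time. It does not restrict the squeezing of each mode along its own best quadrature.

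In conclusion, within the harmonic SORS model, the squeezing of a phonon band is bounded by the peak intensity for every pump shape and duration. We have found the exact optimum for narrow bands at any pump strength, for low-frequency bands under strong hardening, and for weak pumps at any bandwidth, together with pulse trains that approach it. Two questions remain open. When $W$ is comparable to $B$, our bounds hold but we have not found the exact optimum. For nonuniform coupling, we have proved the bound but not its attainability.

\end{document}
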